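\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{{\mathbf R}}
\newcommand\M{\mathcal M}
\newcommand\T{\mathcal T}
\newcommand\eps{\varepsilon}
\newcommand\jy{\langle y\rangle}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vect}{span}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of minimal blow-up for inhomogeneous NLS]{A short
  proof of minimal blow-up for the mass-critical inhomogeneous NLS
  equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Banica, Carles and Duyckaerts proved that the mass-critical focusing
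  nonlinear Schr\"odinger equation, with a potential and an
  inhomogeneous nonlinearity, has a critical mass solution blowing up
  at the pseudo-conformal rate at any point where the inhomogeneity is
  positive and flat to second order. We give a short proof of their
  theorem. After a pseudo-conformal transformation, the energy is
  almost conserved and almost zero. At critical mass, it bounds the
  distance to the family of ground states, and the continuity equation
  then prevents the scale and the center from drifting. The argument
  uses no equation for the remainder, no system of modulation
  equations, and no modified energy.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem and main result}
This note is about the equation
\begin{equation}\label{NLS}
  i\partial_t u+\Delta u-V(x)u+g(x)|u|^{p-1}u=0,\quad x\in\R^d,\qquad
  p=1+\frac4d,
\end{equation}
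in dimension $d=1$ or $2$, with real coefficients $V$ and $g$. For
$k=1,2$, let $\Sigma^k$ be the space of functions $f\in H^k(\R^d)$ such
that $|x|^kf\in L^2(\R^d)$, with
$\|f\|_{\Sigma^k}^2=\|f\|_{H^k}^2+\||x|^kf\|_{L^2}^2$, and let
$\Sigma=\Sigma^1$.

The ground state $Q$ is the positive radial $H^1$ solution of
$-\Delta Q+Q=Q^p$. It belongs to the Schwartz class, and Pohozaev's
identity gives $E(Q)=0$, where
\begin{equation*}
  E(f)=\frac12\int|\nabla f|^2-\frac1{p+1}\int|f|^{p+1}.
\end{equation*}
When $V=0$ and $g=1$, the $H^1$ solutions such that
$\|u\|_{L^2}<\|Q\|_{L^2}$ are global \cite{We83}, while the
pseudo-conformal image of $e^{it}Q$,
\begin{equation*}
  S(t,x)=\frac{e^{i\frac{|x|^2}{4t}-\frac it}}{t^{d/2}}\,
  Q\left(\frac xt\right),
\end{equation*}
has the mass of $Q$ and blows up at $t=0$. General coefficients destroy
the pseudo-conformal symmetry. V.~Banica, R.~Carles and T.~Duyckaerts
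\cite{BCD} showed that a solution of this type still exists if $g$ is
flat enough at the blow-up point. We prove their result in the following
form.

\begin{theorem}\label{th:main}
  Let $d\in\{1,2\}$, and let $V,g\in C^2(\R^d;\R)$ be bounded, together
  with their derivatives of order at most two. Suppose that
  \begin{equation}\label{eq:flat}
    g(0)=1\quad;\quad |\nabla g(x)|\le C|x|^2,\quad x\in\R^d.
  \end{equation}
  For some $T>0$, equation \eqref{NLS} has a solution
  $u\in C(]0,T[;\Sigma)$ with $\|u(t)\|_{L^2}=\|Q\|_{L^2}$ and
  \begin{equation*}
    \|u(t)-\widetilde S(t)\|_\Sigma\le Ct^{1/4},\qquad
    \widetilde S(t,x)=e^{-itV(0)}\,
    \frac{e^{i\frac{|x|^2}{4t}-i\theta(\frac1t)}}{\lambda(t)^{d/2}}\,
    Q\left(\frac{x-x(t)}{\lambda(t)}\right).
  \end{equation*}
  The functions $\theta(\tau)\in\R$, $\lambda(t)>0$ and $x(t)\in\R^d$
  are continuous, with $\theta(\tau)=\tau+o(\tau)$ as $\tau\to+\infty$,
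  and $\lambda(t)\sim t$, $|x(t)|=o(t)$ as $t\to0^+$.
\end{theorem}

\begin{remark}
  Theorem~1.1 of \cite{BCD} makes the same assumption on $V$, and takes
  $g\in C^4$, bounded with its derivatives up to order four, with
  $g(0)=1$, $\nabla g(0)=0$ and $\nabla^2g(0)=0$. Taylor's formula then
  gives \eqref{eq:flat}, so Theorem~\ref{th:main} contains that
  statement.
\end{remark}

\begin{remark}
  The solution satisfies
  $\|\nabla u(t)\|_{L^2}\sim\|\nabla Q\|_{L^2}/t$. If $g\le1$, the sharp
  Gagliardo--Nirenberg inequality \cite{We83} shows that no solution of
  smaller mass blows up. If $V$ and $g$ are radial, the construction
  gives a radial solution, as needed for the application to surfaces in
  \cite[\S1.3]{BCD}.
\end{remark}

Let us recall the earlier proofs. The one in \cite{BCD} builds on the
method of J.~Bourgain and W.~Wang \cite{BoWa97}. It uses $2d+3$
modulation parameters to remove all the secular modes of the linearized
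flow but one, estimates the other components in weighted Sobolev spaces,
and ends with Schauder's theorem. P.~Rapha\"el and J.~Szeftel \cite{RS11}
treated the harder case of a non-degenerate maximum of $g$, with $d=2$
and $V=0$, by means of a refined profile and a mixed energy--Morawetz
functional; see also \cite{LMR16,FaWa24}.

The simplest proofs of the theorem of \cite{BCD} that we know of are
those of N.~Matsui \cite{Mat20,Mat21}, who streamlined the method of
\cite{RS11,LMR16}. His results also cover higher dimensions and rough or
growing potentials, which we do not consider. In these papers, the scale,
the center, the phase and a quadratic phase are fixed by orthogonality
conditions, and time is rescaled. The equation for the remainder, combined
with the momentum identity, gives a system of modulation equations. The
remainder is then controlled by differentiating a modified energy along
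that equation. The proof below needs none of these steps.

\subsection{Strategy of the proof}
Assume that $V(0)=0$. As in \cite{BoWa97,BCD}, we apply the
pseudo-conformal transformation, and look for a solution $v(\tau,y)$,
$\tau=1/t$, which stays close to the circle $\{e^{i\theta}Q\}$ for large
$\tau$. Following F.~Merle \cite{Me90}, we obtain it as a limit of
solutions with data $v(n)=Q$, solved backward in time. These have exactly
the mass of $Q$. The uniform estimates rest on three observations.
\begin{enumerate}
\item The Hamiltonian of the equation for $v$ differs from $E$ by
  $O(\tau^{-3})$, and its time derivative is $O(\tau^{-4})$. Since
  $E(Q)=0$, this gives $E(v)=O(\tau^{-3})$.
\item At critical mass, $E(v)$ bounds the square of the $H^1$ distance
  from $v$ to the ground states of all scales, centers and phases. This
  distance is therefore $O(\tau^{-3/2})$.
\item A ground state carries no current. Hence the current of $v$ is
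  $O(\tau^{-3/2})$, which is integrable in time. The moments of $|v|^2$
  thus remain within $O(\tau^{-1/2})$ of those of $Q^2$, and they
  determine the scale and the center.
\end{enumerate}
Going back to $u$ costs a factor $\tau$ on the gradient, which
$\tau^{-3/2}$ absorbs.

Each ingredient has a history. The identity behind (1) is the
pseudo-conformal law of J.~Ginibre and G.~Velo \cite{GiVe79}. Point (2)
is a form of M.~Weinstein's coercivity estimate \cite{We85,We86}; the use
of such an estimate with an almost conserved energy, backward in time,
comes from the multi-soliton constructions of Y.~Martel and F.~Merle
\cite{Ma05,MaMe06}. The bound on the current in (3) is a local version of
an inequality of V.~Banica \cite{Ba04}, and the variance is central to the
classification in \cite{Me93}. Our contribution is to notice that these
three facts close by themselves. It matters that we use the energy of $v$:
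the conserved energy of $u$ yields only a bounded remainder in $H^1$ (see
\cite{RS11}).

\subsection{Structure of the paper}
Section~\ref{sec:reduction} restates the theorem in the new variables.
Section~\ref{sec:static} proves (2), which does not involve time.
Points (1) and (3) occupy \S\ref{sec:apriori}, and we pass to the limit
in \S\ref{sec:limit}. A standard regularity argument is recalled in the
appendix. Apart from classical inequalities, we quote two results: the
local Cauchy theory (Proposition~\ref{prop:cauchy}), and the sign and
kernel of the linearized operators (Proposition~\ref{prop:L}).

We write $A\lesssim B$ when $A\le CB$ for a constant $C$ depending only
on $d$, $V$ and $g$, and $\jy=(1+|y|^2)^{1/2}$. Note that $p\in\{3,5\}$,
and that $H^1\subset L^q$ for $2\le q<\infty$.

\section{Reduction to a large time problem}\label{sec:reduction}

Multiplying $u$ by $e^{itV(0)}$ replaces $V$ with $V-V(0)$, so we assume
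from now on that $V(0)=0$. The hypotheses then give, for all $x\in\R^d$,
\begin{equation}\label{eq:coef}
  |V(x)|+|x\cdot\nabla V(x)|\lesssim|x|\quad;\quad
  |1-g(x)|+|x\cdot\nabla g(x)|\lesssim\min\left(|x|,|x|^3\right).
\end{equation}

\subsection{The pseudo-conformal transformation}
We use the following classical facts \cite[Chapter~4 and \S6.5]{Ca03}.
The last assertion is checked in Appendix~\ref{sec:reg}.

\begin{proposition}\label{prop:cauchy}
  Given $t_0\in\R$ and $u_0\in\Sigma$, equation \eqref{NLS} has a maximal
  solution $u\in C(I;\Sigma)$ with $u(t_0)=u_0$. Its mass is constant, and
  $\|\nabla u(t)\|_{L^2}\to\infty$ at any finite end of the open interval
  $I$. If $J\ni t_0$ is a compact interval, any solution in
  $C(J;L^2)\cap L^\infty(J;H^1)$ with the same data is a restriction of
  $u$. If $u_0\in\Sigma^2$, then $u\in C(I;\Sigma^2)$.
\end{proposition}

For $t>0$, set
$\T_tf(x)=t^{-d/2}e^{i|x|^2/(4t)}\,\overline{f(x/t)}$. This map is an
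isometry of $L^2$ and a real-linear isomorphism of $\Sigma$ and of
$\Sigma^2$; it is strongly continuous in $t$, as is its inverse. Moreover,
\begin{equation}\label{eq:T}
  \||x|\T_tf\|_{L^2}=t\||y|f\|_{L^2}\quad;\quad
  \|\nabla\T_tf\|_{L^2}\le\frac1t\|\nabla f\|_{L^2}+\frac12\||y|f\|_{L^2}.
\end{equation}
By direct computation, $u(t)=\T_t\,v(1/t)$ solves \eqref{NLS} if and only
if $v=v(\tau,y)$ solves
\begin{equation}\label{eq:v}
  i\partial_\tau v+\Delta v-\frac1{\tau^2}V\left(\frac y\tau\right)v
  +g\left(\frac y\tau\right)|v|^{p-1}v=0,\qquad\tau>0.
\end{equation}
Proposition~\ref{prop:cauchy} therefore has two consequences.
\begin{itemize}
\item[(a)] The solution of \eqref{eq:v} equal to $Q$ at a given positive
  time is continuous in $\Sigma^2$ and has constant mass. It can be
  continued in $]0,\infty[$ as long as it stays bounded in $\Sigma$.
\item[(b)] A solution of \eqref{eq:v} on $[\tau_0,\infty[$, $\tau_0>0$,
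  which is continuous in $L^2$ and bounded in $\Sigma$, is continuous in
  $\Sigma$.
\end{itemize}

\subsection{Reduced problem}
For $\mu>0$ and $a\in\R^d$, let
$Q_{\mu,a}(y)=\mu^{-d/2}Q((y-a)/\mu)$.

\begin{theorem}\label{th:reduced}
  There exist $\tau_0\ge1$, a solution $v\in C([\tau_0,\infty[;\Sigma)$ of
  \eqref{eq:v} with $\|v(\tau)\|_{L^2}=\|Q\|_{L^2}$, and continuous
  functions $\theta,\mu,a$, such that
  $\eps=v-e^{i\theta}Q_{\mu,a}$ satisfies
  \begin{equation*}
    \|\eps(\tau)\|_{H^1}\lesssim\tau^{-3/2}\quad;\quad
    \||y|\eps(\tau)\|_{L^2}\lesssim\tau^{-1/4},
  \end{equation*}
  and $\theta(\tau)/\tau\to1$, $\mu(\tau)\to1$, $a(\tau)\to0$ as
  $\tau\to+\infty$.
\end{theorem}

\begin{proof}[Theorem~\ref{th:reduced} implies Theorem~\ref{th:main}]
  Take $T=1/\tau_0$, $u(t)=\T_t\,v(1/t)$, $\lambda(t)=t\mu(1/t)$ and
  $x(t)=ta(1/t)$. Then $u(t)-\widetilde S(t)=\T_t\,\eps(1/t)$, and by
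  \eqref{eq:T},
  \begin{equation*}
    \|u(t)-\widetilde S(t)\|_\Sigma\lesssim
    \frac1t\|\eps(1/t)\|_{H^1}+\||y|\eps(1/t)\|_{L^2}
    \lesssim t^{1/2}+t^{1/4}.\qedhere
  \end{equation*}
\end{proof}

\section{The energy near the ground state}\label{sec:static}

\subsection{The linearized operators}
Consider, on real-valued functions,
\begin{equation*}
  L_+=-\Delta+1-pQ^{p-1},\qquad L_-=-\Delta+1-Q^{p-1}.
\end{equation*}

\begin{proposition}[From \cite{We85,Kw89}; see also \cite{CGNT07}]
  \label{prop:L}
  The operator $L_-$ is nonnegative, with kernel $\R Q$. The kernel of
  $L_+$ is $\vect(\partial_1Q,\dots,\partial_dQ)$, and
  $\langle L_+f,f\rangle\ge0$ for all $f\in H^1$ such that $\int fQ=0$.
\end{proposition}

We also use the identity $L_+\Lambda Q=-2Q$, where
$\Lambda Q=\frac d2Q+y\cdot\nabla Q$. It is obtained by differentiating
the equation of $Q_{\mu,0}$ at $\mu=1$.

\subsection{Choice of the parameters}
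Let $\M=\{v\in\Sigma\ ;\ \|v\|_{L^2}=\|Q\|_{L^2}\}$. For $v\in\M$, define
\begin{equation*}
  D(v)=\min_{\gamma\in\R}\|v-e^{i\gamma}Q\|_\Sigma,\quad
  a=\frac{\int y|v|^2}{\int Q^2},\quad
  \mu=\frac{\int|y-a||v|^2}{\int|y|Q^2},\quad z=\int vQ.
\end{equation*}
These are continuous functions of $v$. When $z\ne0$, we decompose
\begin{equation*}
  v=R+\eps,\qquad R=\omega\,Q_{\mu,a},\qquad\omega=z/|z|.
\end{equation*}
Since $\int yQ^2=0$ and $\big||y-a|-|y|\big|\le|a|$, we have
\begin{equation}\label{eq:param}
  |a|+|\mu-1|\lesssim\left|\int y\left(|v|^2-Q^2\right)\right|
  +\left|\int|y|\left(|v|^2-Q^2\right)\right|.
\end{equation}
Since $Q$ is a Schwartz function,
\begin{equation}\label{eq:Qlip}
  \|Q_{\mu,a}-Q\|_\Sigma\lesssim|a|+|\mu-1|\quad\text{if }
  |a|+|\mu-1|\le\frac12.
\end{equation}

\begin{lemma}\label{lem:static}
  There exists $\delta\in\,]0,1]$ with the following property. If $v\in\M$
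  and $D(v)\le\delta$, then $z\ne0$, $|a|+|\mu-1|\le1/2$, and
  \begin{gather}
    |a|+|\mu-1|+\|\eps\|_\Sigma\lesssim D(v),\label{eq:close}\\
    \|\eps\|_{H^1}^2\lesssim E(v).\label{eq:coer}
  \end{gather}
\end{lemma}

\begin{proof}
  The statement is invariant under a change of the phase of $v$, so we may
  assume $D(v)=\|v-Q\|_\Sigma\le1$. By the Cauchy--Schwarz inequality, the
  right hand side of \eqref{eq:param} and $|z-\int Q^2|$ are
  $\lesssim D(v)$. For small $D(v)$, we infer $z\neq0$ and
  $|a|+|\mu-1|+|\omega-1|\lesssim D(v)$. Together with \eqref{eq:Qlip},
  this proves everything but \eqref{eq:coer}.

  If \eqref{eq:coer} fails for every $\delta$, there are $v_k\in\M$ with
  $D(v_k)\to0$ and $E(v_k)<\frac1k\|\eps_k\|_{H^1}^2$. Since $E(R_k)=0$,
  we have $\eps_k\ne0$. Write
  \begin{equation*}
    \overline{\omega_k}\,\mu_k^{d/2}v_k(\mu_ky+a_k)=Q(y)+\eta_k(y).
  \end{equation*}
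  By \eqref{eq:close}, $\mu_k\to1$, $a_k\to0$, $\|\eta_k\|_\Sigma\to0$, and
  $\|\eta_k\|_{H^1}\sim\|\eps_k\|_{H^1}$. Up to a subsequence,
  $f_k=\eta_k/\|\eta_k\|_{H^1}$ converges weakly in $H^1$ to some
  $f=f_++if_-$, with $f_\pm$ real.

  \smallbreak\noindent\emph{Orthogonality.} Let
  $\phi\in\{1,y_1,\dots,y_d,|y|\}$. The mass constraint and the choice of
  $a_k$ and $\mu_k$ mean that $\int\phi|Q+\eta_k|^2=\int\phi Q^2$. Hence
  \begin{equation*}
    2\left|\int\phi Q\re\eta_k\right|=\left|\int\phi|\eta_k|^2\right|
    \le\|\eta_k\|_\Sigma\|\eta_k\|_{L^2}=o\left(\|\eta_k\|_{H^1}\right).
  \end{equation*}
  The choice of $\omega_k$ gives $\int Q(\mu_ky+a_k)\im\eta_k(y)\,dy=0$. In
  the limit,
  \begin{equation}\label{eq:orth}
    \int Qf_+=\int y_jQf_+=\int|y|Qf_+=\int Qf_-=0,\qquad 1\le j\le d.
  \end{equation}

  \smallbreak\noindent\emph{Expansion of the energy.} The function $Q$ is a
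  critical point of $E+\frac12\|\cdot\|_{L^2}^2$, it has zero energy, and
  $Q+\eta_k$ has the same mass as $Q$. Taylor's formula thus yields
  \begin{equation*}
    \mu_k^2E(v_k)=E(Q+\eta_k)
    =\frac12\left(\|\eta_k\|_{H^1}^2-K(\eta_k)\right)
    +O\left(\|\eta_k\|_{H^1}^3\right),
  \end{equation*}
  where $K(\eta)=\int Q^{p-1}\left(p(\re\eta)^2+(\im\eta)^2\right)$.
  Dividing by $\|\eta_k\|_{H^1}^2$, we get $\liminf K(f_k)\ge1$. As $Q$
  decays, $K(f_k)\to K(f)$ by Rellich's theorem. Therefore
  $K(f)\ge1\ge\|f\|_{H^1}^2$, so that $f\ne0$ and
  \begin{equation*}
    \langle L_+f_+,f_+\rangle+\langle L_-f_-,f_-\rangle
    =\|f\|_{H^1}^2-K(f)\le0.
  \end{equation*}
  By Proposition~\ref{prop:L} and \eqref{eq:orth}, both terms on the left
  vanish, and $f_-=0$. Moreover, $f_+$ minimizes the quadratic form of
  $L_+$ on $Q^\perp$, so $L_+f_+\in\R Q$. It follows that
  $f_+=\alpha\Lambda Q+\beta\cdot\nabla Q$ for some $\alpha\in\R$ and
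  $\beta\in\R^d$. By parity and integration by parts,
  \begin{equation*}
    \int|y|Qf_+=-\frac\alpha2\int|y|Q^2\quad;\quad
    \int y_jQf_+=-\frac{\beta_j}2\int Q^2.
  \end{equation*}
  Now \eqref{eq:orth} gives $f=0$, a contradiction.
\end{proof}

The number $\delta$ is fixed for the rest of the paper.

\section{A priori estimates}\label{sec:apriori}

\subsection{Energy and current}
The Hamiltonian of \eqref{eq:v} is $E(v)+P(\tau,v)$, with
\begin{equation*}
  P(\tau,v)=\frac1{2\tau^2}\int V\left(\frac y\tau\right)|v|^2
  +\frac1{p+1}\int\left(1-g\left(\frac y\tau\right)\right)|v|^{p+1}.
\end{equation*}
Let $P'$ be the partial derivative of $P$ with respect to $\tau$:
\begin{equation*}
  \tau P'(\tau,v)=-\frac1{2\tau^2}\int(2V+x\cdot\nabla V)
  \left(\frac y\tau\right)|v|^2
  +\frac1{p+1}\int(x\cdot\nabla g)\left(\frac y\tau\right)|v|^{p+1}.
\end{equation*}
A solution of \eqref{eq:v} which is continuous in $\Sigma^2$ is $C^1$ in
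$L^2$. We may thus multiply the equation by $\partial_\tau\overline v$ and
integrate the real part, or by $\phi\overline v$ and integrate the
imaginary part. This gives
\begin{gather}
  \frac d{d\tau}\big(E(v)+P(\tau,v)\big)=P'(\tau,v),\label{eq:energy}\\
  \frac d{d\tau}\int\phi|v|^2=2\int\nabla\phi\cdot\im(\overline v\nabla v),
  \qquad\phi\in\{y_1,\dots,y_d,|y|,|y|^2\}.\label{eq:cont}
\end{gather}
The right hand sides are controlled by the energy.

\begin{lemma}\label{lem:bounds}
  If $v\in\M$, $D(v)\le\delta$ and $\tau>0$, then
  \begin{gather}
    |P(\tau,v)|+\tau|P'(\tau,v)|\lesssim\frac1{\tau^3}+\frac{E(v)}\tau,
    \label{eq:P}\\
    \int\jy\,|\im(\overline v\nabla v)|\lesssim E(v)^{1/2}.\label{eq:current}
  \end{gather}
\end{lemma}

\begin{proof}
  Write $v=R+\eps$. By Lemma~\ref{lem:static}, $\|\eps\|_\Sigma\lesssim1$,
  and $R$ lies in a fixed bounded subset of the Schwartz class. We use
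  \eqref{eq:coef} and $|v|^{p+1}\lesssim|R|^{p+1}+|\eps|^{p+1}$, with the
  cubic bound against $R$ and the linear bound against $\eps$. The left
  hand side of \eqref{eq:P} is then at most a constant times
  \begin{equation*}
    \frac1{\tau^3}\int|y||v|^2+\frac1{\tau^3}\int|y|^3|R|^{p+1}
    +\frac1\tau\int|y||\eps|^{p+1}
    \lesssim\frac1{\tau^3}+\frac1\tau\||y|\eps\|_{L^2}\|\eps\|_{L^{2p}}^p.
  \end{equation*}
  Since $p\ge2$, we have
  $\|\eps\|_{L^{2p}}^p\lesssim\|\eps\|_{H^1}^2\lesssim E(v)$, which proves
  \eqref{eq:P}. Next, $\overline R\nabla R$ is real, so
  $\im(\overline v\nabla v)=\im(\overline v\nabla\eps+\overline\eps\nabla R)$.
  Hence
  \begin{equation*}
    \int\jy\,|\im(\overline v\nabla v)|\le
    \|\jy v\|_{L^2}\|\nabla\eps\|_{L^2}+\|\eps\|_{L^2}\|\jy\nabla R\|_{L^2}
    \lesssim\|\eps\|_{H^1},
  \end{equation*}
  and \eqref{eq:current} follows from \eqref{eq:coer}.
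\end{proof}

\subsection{Uniform bounds}

\begin{proposition}\label{prop:uniform}
  There exists $\tau_0\ge1$ such that, for every integer $n>\tau_0$, the
  solution $v_n$ of \eqref{eq:v} with $v_n(n)=Q$ is defined on
  $[\tau_0,n]$. On this interval, $v_n(\tau)\in\M$, $D(v_n(\tau))\le\delta$,
  and, with constants independent of $n$,
  \begin{equation}\label{eq:uniform}
    E(v_n(\tau))\lesssim\tau^{-3}\quad;\quad
    D(v_n(\tau))\lesssim\tau^{-1/4}.
  \end{equation}
\end{proposition}

\begin{proof}
  Write $v=v_n$. By (a), $v$ takes its values in $\M$ and satisfies
  \eqref{eq:energy}--\eqref{eq:cont}. Let $[\tau_1,n]\subset[\tau_0,n]$ be
  an interval on which $v$ exists and $D(v)\le\delta$, and let
  $\tau\in[\tau_1,n]$. The constants below do not depend on $\tau_0$,
  $\tau_1$ or $n$.

  \smallbreak\noindent\emph{The energy.} Since $E(Q)=0$, integrating
  \eqref{eq:energy} gives
  \begin{equation*}
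    E(v(\tau))=P(n,Q)-P(\tau,v(\tau))-\int_\tau^nP'(\sigma,v(\sigma))\,d\sigma.
  \end{equation*}
  Let $e(\tau)=\max_{\tau\le\sigma\le n}E(v(\sigma))$, a nonnegative and
  nonincreasing function. By \eqref{eq:P},
  $E(v(\tau))\le C_0(\tau^{-3}+\tau^{-1}e(\tau))$. The right hand side is
  nonincreasing, so it also bounds $e(\tau)$. If $\tau_0\ge2C_0$, we obtain
  $e(\tau)\le2C_0\tau^{-3}$.

  \smallbreak\noindent\emph{The moments.} For the weights in
  \eqref{eq:cont}, $|\nabla\phi|\le2\jy$. By \eqref{eq:current},
  \begin{equation}\label{eq:moments}
    \left|\int\phi\left(|v(\tau)|^2-Q^2\right)\right|
    \lesssim\int_\tau^n\sigma^{-3/2}d\sigma\lesssim\tau^{-1/2}.
  \end{equation}
  Taking $\phi=y_j$ and $\phi=|y|$, we deduce from \eqref{eq:param} that
  $|a|+|\mu-1|\lesssim\tau^{-1/2}$. By \eqref{eq:Qlip} and
  \eqref{eq:coer}, the function
  $h=\overline\omega v-Q=\overline\omega\eps+(Q_{\mu,a}-Q)$ thus satisfies
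  $\|h\|_{H^1}\lesssim\tau^{-1/2}$. Taking $\phi=|y|^2$ in
  \eqref{eq:moments}, we also get
  \begin{equation*}
    \||y|h\|_{L^2}^2=\int|y|^2\left(|v|^2-Q^2\right)-2\int|y|^2Q\re h
    \lesssim\tau^{-1/2}.
  \end{equation*}
  Therefore $D(v(\tau))\le\|h\|_\Sigma\le C_1\tau^{-1/4}$.

  \smallbreak\noindent\emph{Conclusion.} Fix $\tau_0\ge\max(1,2C_0)$ such
  that $C_1\tau_0^{-1/4}\le\delta/2$. We have shown that the bound
  $D(v)\le\delta$ on $[\tau_1,n]$ improves to $D(v)\le\delta/2$. It also
  keeps $v$ bounded in $\Sigma$, so that $v$ can be continued, by (a).
  Since $D(v(\tau))$ is continuous and vanishes at $\tau=n$, we may take
  $\tau_1=\tau_0$.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

We now prove Theorem~\ref{th:reduced}.

\subsection{Compactness}
On $[\tau_0,n]$, the function $v_n$ is bounded in $\Sigma$, uniformly in
$n$. By \eqref{eq:v}, $\partial_\tau v_n$ is uniformly bounded in $H^{-1}$.
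Interpolating between $H^1$ and $H^{-1}$, we get
$\|v_n(\tau)-v_n(\sigma)\|_{L^2}^2\lesssim|\tau-\sigma|$. The embedding
$\Sigma\subset L^2$ is compact. By Ascoli's theorem and a diagonal
extraction, a subsequence converges in $L^2$, locally uniformly on
$[\tau_0,\infty[$, to a function $v$ which is bounded in $\Sigma$. The
convergence also holds in $L^q$ for $2\le q<\infty$, by interpolation, and
weakly in $\Sigma$ at each time.

It follows that $v$ solves \eqref{eq:v}, and (b) shows that
$v\in C([\tau_0,\infty[;\Sigma)$. The mass passes to the limit. The
functionals $E$ and $D$ are lower semicontinuous for this convergence (for
$D$, extract a convergent sequence of optimal phases). Hence $v(\tau)\in\M$,
$D(v(\tau))\le\delta$, and $v$ satisfies \eqref{eq:uniform}.

\subsection{End of the proof}
Apply Lemma~\ref{lem:static} to $v(\tau)$. The functions $a$, $\mu$ and
$z$ are continuous in $\tau$, $z$ does not vanish, and
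\begin{equation*}
  \|\eps(\tau)\|_{H^1}\lesssim\tau^{-3/2}\quad;\quad
  |a(\tau)|+|\mu(\tau)-1|+\|\eps(\tau)\|_\Sigma\lesssim\tau^{-1/4}.
\end{equation*}
Write $\omega=e^{i\theta}$, with $\theta$ continuous. It only remains to
check that $\theta(\tau)/\tau\to1$. Testing \eqref{eq:v} against $Q$ and
using $-\Delta Q=Q^p-Q$, we see that $z$ is $C^1$, with
\begin{equation*}
  z'=iz-i\int\left(\frac1{\tau^2}V\left(\frac y\tau\right)+Q^{p-1}
  -g\left(\frac y\tau\right)|v|^{p-1}\right)vQ.
\end{equation*}
As $\tau\to+\infty$, $\overline\omega v\to Q$ in $H^1$, while $g(y/\tau)$
is bounded and tends to $1$ pointwise. So the integral tends to zero, and
$|z|\to\int Q^2$. Thus $\theta'=\im(z'/z)\to1$. This proves
Theorem~\ref{th:reduced}, and Theorem~\ref{th:main} with it.\qed

\begin{remark}
  Suppose that \eqref{eq:flat} is weakened to $g(0)=1$ and
  $|\nabla g(x)|\le C|x|^{1+r}$, with $0<r\le1$, which is the flatness
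  condition of \cite{Mat21}. The proof is the same, with $\tau^{-3}$,
  $\tau^{-3/2}$, $\tau^{-1/2}$, $\tau^{-1/4}$ replaced by $\tau^{-2-r}$,
  $\tau^{-1-r/2}$, $\tau^{-r/2}$, $\tau^{-r/4}$, and it gives the rate
  $t^{r/4}$. For $r=0$, the bound on the current is no longer integrable.
  That case includes the non-degenerate maxima of \cite{RS11,FaWa24}, to
  which our argument does not apply.
\end{remark}

\appendix

\section{Propagation of regularity}\label{sec:reg}

We check the last assertion of Proposition~\ref{prop:cauchy}. The group
$e^{it\Delta}$ is strongly continuous on $\Sigma^2$. Since $d\le2$,
$V,g\in W^{2,\infty}$ and $p$ is an odd integer, the map
$N(u)=Vu-g|u|^{p-1}u$ is Lipschitz on bounded subsets of $\Sigma^2$, and
\begin{equation*}
  \|N(u)\|_{\Sigma^2}\lesssim
  \left(1+\|u\|_{L^\infty}^{p-1}\right)\|u\|_{\Sigma^2}.
\end{equation*}
Thus \eqref{NLS} is locally well-posed in $\Sigma^2$. On a compact
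subinterval of $I$, the $H^1$ norm of $u$ is bounded, so
$\|u\|_{L^\infty}^{p-1}\le C\log(2+\|u\|_{H^2})$. This is Sobolev's
inequality if $d=1$, and the Brezis--Gallouet inequality \cite{BrGa80} if
$d=2$. By Duhamel's formula and Gronwall's lemma, $\log(2+\|u\|_{\Sigma^2})$
stays bounded on that subinterval. Hence $u\in C(I;\Sigma^2)$.

\end{document}
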